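\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\odot}
\newcommand{\de}{\Delta}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\Lambda}
\newcommand{\ah}{\hat A}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\cf}{\mathcal F}
\newcommand{\cz}{\mathcal Z}
\newcommand{\cv}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\begin{center}
{\large\bf Haar functionals on multiplier Hopf $^*$-algebras\\ and the C$^*$-algebraic quantum groups arising from them.}

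\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\subsection*{Abstract}
Kustermans and Van Daele associated a C$^*$-algebraic quantum group to every multiplier Hopf $^*$-algebra with a positive invariant functional. We derive the existence of this functional from conditions that involve no invariance. We also show that a locally compact quantum group with a group-like projection in its C$^*$-algebra arises from their construction if and only if it is regular.

\section*{Introduction.}

No analogue of Haar's theorem is known for general quantum groups, and the invariant weights are part of the definition in \cite{KV1,KV2}. The same is true on the algebraic level. An \emph{algebraic quantum group} is a multiplier Hopf $^*$-algebra with a non-zero positive left invariant functional. The main theorem of Kustermans and Van Daele \cite{KVD} says that it can be completed to a C$^*$-algebraic quantum group. De Commer and Van Daele \cite{DCVD} later showed that its scaling constant is 1. The construction was simplified in \cite{VD6} and extended to bornological algebras in \cite{RY}. All these papers take the positive invariant functional as given.

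Its existence has been proved in the following cases.
\begin{itemize}
\item Unital algebras, either with a C$^*$-norm for which the comultiplication is bounded \cite{Wo,VD2}, or spanned by coefficients of unitary corepresentations \cite{DK}.
\item Direct sums of matrix C$^*$-algebras \cite{VD3}.
\item Multiplier Hopf $^*$-subalgebras of the C$^*$-algebra of a locally compact quantum group \cite{LVD1,DCVD}. Here a Haar weight is available from the start.
\item Quantum automorphism groups of connected locally finite graphs and of related discrete structures \cite{RV,Ro}, by means of tensor categories.
\end{itemize}

The purpose of this paper is an existence theorem for general multiplier Hopf $^*$-algebras $(A,\de)$. We say that $A$ has \emph{enough positive functionals} if for every $a\neq0$ there is a positive functional $\theta$ with $\theta(a^*a)>0$. This is necessary for $A$ to have any C$^*$-completion. An element $a\in A$ is \emph{positive definite} if $(\theta^**\theta)(a)\geq0$ for all $\theta$ in the convolution $^*$-algebra of compactly supported functionals (see section 1). A \emph{group-like projection} is a non-zero self-adjoint idempotent $p$ with $\de(p)(1\ot p)=p\ot p$. It plays the role of a compact open subgroup \cite{LVD2}.

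\begin{thmA}
Let $(A,\de)$ be a multiplier Hopf $^*$-algebra with enough positive functionals. The following are equivalent.
\begin{enumerate}
\item[(1)] $(A,\de)$ is an algebraic quantum group.
\item[(2)] For some non-zero positive functional $\om$ and some non-zero $b\in A$, the map $x\mapsto(\io\od\om)(\de(x)(b\ot1))$ has finite rank.
\item[(3)] $A$ is generated, as an algebra, by positive definite elements.
\end{enumerate}
If $A$ contains a group-like projection, they are also equivalent to:
\begin{enumerate}
\item[(4)] $A$ has a C$^*$-norm, with completion $B$, such that $\de$ extends to a $^*$-homomorphism $B\to M(B\ot B)$.
\end{enumerate}
\end{thmA}

So the conclusions of \cite{KVD} hold under each of these hypotheses. Left invariance requires the map in (2) to be $x\mapsto\om(x)b$ for every $b$; we only need finite rank for a single $b$. For a direct sum of matrix algebras, (2) is automatic, which gives the theorem of \cite{VD3}. For unital $A$, conditions (3) and (4) give the theorems of \cite{DK} and \cite{Wo} on the Haar state.

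Our second result describes the range of the construction.

\begin{thmB}
Consider a locally compact quantum group whose reduced C$^*$-algebra contains a group-like projection. It arises from an algebraic quantum group if and only if it is regular.
\end{thmB}

For groups with a compact open subgroup and for their duals, the algebraic quantum group was constructed by Landstad and Van Daele \cite{LVD1}.

One would like to remove the group-like projection from the implication (4)$\Rightarrow$(1). We have not been able to prove or disprove that this is possible. Nor do we know whether every algebraic quantum group contains such a projection. The equivalence of (1), (2) and (3) does not use one.

Section 1 collects known material. In section 2 we construct an invariant functional, and in sections 3 to 5 we prove that it is positive up to a scalar. Sections 6 and 7 treat conditions (3) and (4). Theorem B is proved in section 8.

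As in \cite{KVD}, $\od$ denotes the algebraic tensor product of spaces and maps, and $\ot$ the completed one. The \emph{right leg} of $t\in A\od A$ is the smallest subspace $L$ with $t\in A\od L$. It is finite dimensional. Left legs are defined similarly.

\section{Multiplier Hopf $^*$-algebras.}

Until section 8, $(A,\de)$ is a non-zero multiplier Hopf $^*$-algebra \cite{VD1}, with counit $\vep$ and antipode $S$. The four maps sending $a\ot b$ to $\de(a)(1\ot b)$, $\de(a)(b\ot1)$, $(1\ot b)\de(a)$ and $(b\ot1)\de(a)$ are bijections of $A\od A$, and $S(S(a)^*)^*=a$. Every finite subset of $A$ has a two-sided local unit \cite[Proposition 2.2]{DVZ}, which can be taken self-adjoint. We use the Sweedler notation. Where a leg is not covered, the formula is to be read after multiplication by an arbitrary element of $A$.

Let $D$ be the space of \emph{compactly supported} functionals, that is, those $\theta$ for which $\theta(e\,\cdot)=\theta=\theta(\cdot\,e)$ for some $e=e^*\in A$. They extend to $M(A)$. For any functional $\om$ and $a\in A$, put
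\[
\om\tr a=(\io\od\om)\de(a),\qquad a\tl\om=(\om\od\io)\de(a).
\]
These are multipliers, and they lie in $A$ if $\om\in D$. The convolution $\theta*\om=(\theta\od\om)\de$ is defined if one factor is in $D$. With $\theta^*(a)=\overline{\theta(S(a)^*)}$, the space $D$ is a $^*$-algebra with unit $\vep$ \cite[Section 6]{VD1}.

Let $D^+$ be the cone of positive functionals in $D$, and $D_0$ its span. The cone is closed under convolution, and its elements satisfy the Schwarz inequality on $M(A)$. By polarization, $\theta(b\cdot c)\in D_0$ for every positive $\theta$. So $D_0$ is an $A$-bimodule, and it separates the points of $A$ if and only if $A$ has enough positive functionals. We often use that a separating space of functionals restricts onto the dual of each finite dimensional subspace.

\begin{lemma}\label{ideal}
Let $I$ be a non-zero left or right ideal of $A$ with $I\tl D\subseteq I$ or $D\tr I\subseteq I$. Then $I=A$.
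\end{lemma}
\begin{proof}
By passing to the opposite comultiplication, we may assume $I\tl D\subseteq I$. Since $\vep(b\tl\theta)=\theta(b)$, there is $b\in I$ with $\vep(b)=1$. For $c\in A$, the tensors $\de(b)(S^{-1}(c)\ot1)$ and $(S(c)\ot1)\de(b)$ lie in $A\od I$. Hence $c=cS(b_{(1)})b_{(2)}\in AI$ and $c=b_{(2)}S^{-1}(b_{(1)})c\in IA$.
\end{proof}

An \emph{integral} is a non-zero invariant functional, not necessarily positive. Suppose that $A$ has a left integral $\vfi$. The following facts require no positivity (see \cite{VD5} and \cite[Section 1]{VD6}).

The integral is faithful and unique up to a scalar, and we take it self-adjoint. There is also a right integral $\psi$. Each of the families $\vfi(\cdot f)$, $\vfi(f\cdot)$, $\psi(\cdot f)$, $\psi(f\cdot)$, with $f\in A$, is the same subspace $\ah\subseteq D$, and $\ah\circ S=\ah$. This subspace is a multiplier Hopf $^*$-algebra with integrals, and its dual is $A$. Strong left invariance gives
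\begin{equation}\label{conv}
\theta*\vfi(\cdot f)=\vfi\bigl(\cdot\,(f\tl\theta S^{-1})\bigr)\qquad(\theta\in D,\ f\in A).
\end{equation}
We have $\vfi S^2=\mu\vfi$ for a scalar $\mu$. There is an automorphism $\rho$ with $\vfi(ab)=\vfi(b\rho(a))$ and $\vfi\rho=\vfi$. The modular element $\delta\in M(A)$ is self-adjoint and invertible, with $\de(\delta)=\delta\ot\delta$ and $\vep(\delta)=1$. With $\rho'=\Ad\delta\circ\rho$, we have
\begin{equation}\label{mod}
\de\rho=(S^2\od\rho)\de,\qquad\de\rho'=(\rho'\od S^{-2})\de .
\end{equation}
The automorphisms $S^2$, $\rho$ and $\Ad\delta$ commute, and each element $\alpha$ of the group they generate satisfies
\begin{equation}\label{star}
\alpha(a^*)=\alpha^{-1}(a)^* .
\end{equation}

Finally, an algebraic quantum group has a positive right integral, and its dual is again an algebraic quantum group \cite[Sections 1 and 9]{KVD}.

\section{Functionals of finite type.}

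In this section we obtain an integral as a trace. The argument is a non-unital version of Sweedler's theorem on rational functionals \cite{Sw} and of the trace formula for the integral in finite dimensions (see \cite{VD4}).

\begin{definition}
For a functional $\om$ and $b\in A$, define $T(\om,b):A\to A$ by $T(\om,b)x=(\om\tr x)b$. We call $\om$ of finite type if $T(\om,b)$ has finite rank for all $b$.
\end{definition}

\begin{lemma}\label{trace}
If $T(\om,b)$ has finite rank for one $b\neq0$, then $\om$ is of finite type. In that case, $\vfi_\om(b)=\Tr(T(\om,b)S^{-2})$ defines a left invariant functional.
\end{lemma}
\begin{proof}
The elements $b$ for which $T(\om,b)$ has finite rank form a right ideal $I$. Take $b\in I$ and write $T(\om,b)x=\sum_i\om_i(x)b_i$. For $c,x\in A$ we have
\begin{equation}\label{cov}
b_{(1)}c\ot T(\om,b_{(2)})x=\sum_iS(\om_i\tr x)\,b_{i(1)}c\ot b_{i(2)},
\end{equation}
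because both sides equal $S(x_{(1)})x_{(2)}b_{(1)}c\ot x_{(3)}b_{(2)}\,\om(x_{(4)})$. Let $\theta\in D$ and choose $c$ with $\theta(\cdot\,c)=\theta$. By \eqref{cov}, the range of $T(\om,b\tl\theta)$ lies in the sum of the right legs of the $\de(b_i)(c\ot1)$. So $I\tl D\subseteq I$, and $I=A$ by lemma \ref{ideal}.

Now regard both sides of \eqref{cov} as maps in $x$, compose with $S^{-2}$, and take the trace over the second leg. We get
\[
b_{(1)}c\,\vfi_\om(b_{(2)})=\sum_iS^{-1}(b_{i(2)})\,b_{i(1)}c\;\om_i(S^{-2}(b_{i(3)}))=\vfi_\om(b)\,c .\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
If there is a non-zero functional of finite type, then $A$ has a left integral. Moreover, $\om(b\cdot c)\in\ah$ for all $\om$ of finite type and all $b,c\in A$.
\end{proposition}
\begin{proof}
Let $\mathcal J$ be the span of the $T(\om,b)$ with $\om$ of finite type. Let $\mathcal H$ be the algebra of operators on $A$ generated by the maps $x\mapsto xc$ and $x\mapsto\theta\tr x$, where $c\in A$ and $\theta\in D$. If $\de(c)(b\ot1)=\sum_jb_j\ot c_j$, then
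\[
T(\om,b)(\theta\tr x)=T(\om*\theta,b)x,\qquad T(\om,b)(xc)=\sum_jT(\om(\cdot\,c_j),b_j)x .
\]
The tensors $\de(c)(b\ot1)$ span $A\od A$. So these formulas show that $\om*\theta$ and $\om(\cdot\,c)$ are of finite type when $\om$ is, and that $\mathcal J\mathcal H\subseteq\mathcal J$.

By lemma \ref{ideal}, $\mathcal H$ acts irreducibly. Let $m$ commute with $\mathcal H$. If $e$ is a local unit for $x$, then $m(x)=m(e)x$. So $\vep m$ vanishes on $\ker\vep$, and $\vep m=\lambda\vep$ for a scalar $\lambda$. Then $\theta(m(x))=\vep(m(\theta\tr x))=\lambda\theta(x)$ for all $\theta\in D$, so $m$ is scalar. Take $0\neq T\in\mathcal J$. By the Jacobson density theorem, there is $h\in\mathcal H$ with $\Tr(ThS^{-2})\neq0$. Hence some $\vfi_\om$ is non-zero.

For the last statement, it suffices to show that $\om'=\om(\cdot\,c)$ is in $\ah$. Choose $b$ with $\vep(b)=1$ and $\beta=\psi(\cdot f)$ agreeing with $\vep$ on the range of $T(\om',b)$. Write $bf\ot c=\sum_i\de(p_i)(1\ot q_i)$. Then
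\[
\om'(x)=\beta(T(\om',b)x)=(\psi\od\om)(\de(x)(bf\ot c))=\sum_i\psi(xp_i)\,\om(q_i).\qedhere
\]
\end{proof}

The next three sections study the following property.
\begin{quote}
(P) \ $A$ has an integral, and $\ah$ is spanned by the cone $P=\ah\cap D^+$.
\end{quote}

\begin{proposition}\label{twoP}
If $A$ has enough positive functionals and satisfies condition (2) of Theorem A, then (P) holds.
\end{proposition}
\begin{proof}
By lemma \ref{trace} and proposition \ref{exist}, there is an integral and $P\neq\{0\}$. So $I=\{f\mid\vfi(\cdot f)\in\operatorname{span}P\}$ is non-zero. It is a left ideal by polarization. By \eqref{conv}, $I\tl\eta_0\subseteq I$ for all $\eta_0$ in the separating bimodule $D_0\circ S^{-1}$. Let $f\in I$ and $\eta=\eta(\cdot\,e)\in D$. Choose such an $\eta_0$ agreeing with $\eta$ on the left leg of $\de(f)(e\ot1)$. Then $f\tl\eta=f\tl\eta_0(\cdot\,e)\in I$. Lemma \ref{ideal} gives $I=A$.
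\end{proof}

\section{The C$^*$-algebra.}

In sections 3, 4 and 5 we assume (P). We first show that $A$ acts by bounded operators. The proof of this fact in \cite{KVD} uses the positivity of $\vfi$, which is not yet available.

\begin{lemma}\label{bound}
The formula $\|a\|_0=\sup\{|\theta(a)|\mid\theta\in D^+,\ \theta(1)\leq1\}$ defines a norm on $A$.
\end{lemma}
\begin{proof}
Since $P$ separates points, only finiteness needs a proof. The elements $\om\tr x$, with $\om=\vfi(\cdot f)\in P$ and $x=x^*\in A$, span $A$. Fix one of them. For $\theta\in D^+$ put $\nu=\theta*\om$. The element $x(f\tl\theta S^{-1})$ lies in the right leg of $(1\ot x)\de(f)$. So by \eqref{conv}, $\nu(x\cdot x)$ lies in a finite dimensional space $L\subseteq\ah$ that does not depend on $\theta$.

The cone $L\cap P$ is closed, and $\eta(1)>0$ for each of its non-zero elements $\eta$. By compactness, there is a constant $k$ with $\eta(x^2)\leq k\,\eta(1)$ on this cone. Thus $\nu(x^4)\leq k\,\nu(x^2)$. Together with $\nu(x^2)^2\leq\nu(1)\nu(x^4)$, this gives $\nu(x^2)\leq k\,\nu(1)$. Therefore
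\[
|\theta(\om\tr x)|=|\nu(x)|\leq k^{1/2}\nu(1)=k^{1/2}\om(1)\,\theta(1).\qedhere
\]
\end{proof}

It follows that $a$ has norm at most $\|a^*a\|_0^{1/2}$ in the GNS-representation of any $\om\in P$. The direct sum of these representations is faithful. In sections 3 to 5, $B$ denotes the closure of $A$ in this sum.

Every $\om\in\ah$ extends to a bounded functional on $B$, which we denote by the same letter. Since $\om(c^*\cdot c)\in P$ for $\om\in P$, an element $y\in B$ is positive if and only if $\om(y)\geq0$ for all $\om\in P$. In particular, $\ah$ separates the points of $B$. For $\theta,\om\in P$ we have $\om(a\tl\theta)=(\theta*\om)(a)$, and $\theta*\om\in P$ has norm $\theta(1)\om(1)$. So $a\mapsto a\tl\theta$ extends to a bounded positive map on $B$.

The antipode and the modular automorphism need not be bounded. The next lemma serves as a substitute.

\begin{lemma}\label{spec}
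Let $\gamma$ be an automorphism or anti-automorphism of the algebra $A$ with $\ah\circ\gamma\subseteq\ah$. Let $y\in A\cap B^+$ and suppose that $\gamma(y)=\zeta z$, where $z=z^*$, $\zeta\neq0$ and $\operatorname{Re}\zeta\leq0$. Then $z\leq0$.
\end{lemma}
\begin{proof}
Let $\om\in P$ and $t>0$. Both $\om$ and $\om\gamma$ are bounded, so we may compare power series to get
\[
t\,\om(z)\leq\om(e^{tz}-1)=(\om\gamma)(e^{ty/\zeta}-1)\leq2\|\om\gamma\| .
\]
Letting $t\to\infty$ gives $\om(z)\leq0$.
\end{proof}

\section{The antipode and the modular automorphism.}

Call an invertible operator \emph{locally finite} if every vector lies in a finite dimensional invariant subspace. This property passes to inverses and to products of commuting operators, and from $\alpha^2$ to $\alpha$. The following proof adapts an argument that De Commer and Van Daele \cite{DCVD} gave for positive $\vfi$.

\begin{lemma}
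The automorphisms $S^2$ and $\rho$ are locally finite.
\end{lemma}
\begin{proof}
Put $\kappa=S^{-2}\rho$, $\kappa'=S^2\rho'$ and $\chi=\vep\rho=\vep\rho'$. By \eqref{mod}, $\kappa(a)=\chi\tr a$ and $\kappa'(a)=a\tl\chi$. Hence $(\kappa\od\kappa'^{-1})\de=\de$. Take $a\in A$ and $b\neq0$, and write $a\ot b=\sum_i\de(p_i)(1\ot q_i)$. For $n\in\mathbb Z$,
\[
\kappa^{2n}(a)\ot b^*\kappa'^{-2n}(b)=\sum_i(1\ot b^*)\de(p_i)\,(1\ot\kappa'^{-2n}(q_i)).
\]
By \eqref{star}, $b^*\kappa'^{-2n}(b)=\kappa'^{-n}(c^*c)$ with $c=\kappa'^{-n}(b)$, and this is non-zero. So every $\kappa^{2n}(a)$ lies in the sum of the left legs of the $(1\ot b^*)\de(p_i)$. Thus $\kappa$ is locally finite. Exchanging the two legs gives the same for $\kappa'$.

Next take $0\neq\om=\vfi(\cdot f)\in P$ and write $a\ot f=\sum_j\de(r_j)(s_j\ot1)$. Multiplying by $\de(\delta^{2n})$ and applying $\io\od\vfi$ gives
\[
\om(\delta^{2n})\,\delta^{2n}a=\sum_j\vfi(\delta^{2n}r_j)\,s_j .
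\]
Here $\om(\delta^{2n})\neq0$, because $\om(1)^2\leq\om(\delta^{2n})\,\om(\delta^{-2n})$. So left multiplication by $\delta$ is locally finite. By taking adjoints, so is right multiplication, and hence so is $\Ad\delta$. It remains to note that $S^4=\kappa'\kappa^{-1}(\Ad\delta)^{-1}$ and $\rho=S^2\kappa$.
\end{proof}

\begin{proposition}
The automorphisms $S^2$ and $\rho$ are diagonalizable, with real eigenvalues.
\end{proposition}
\begin{proof}
Let $\alpha$ be one of them, and let $\alpha(x)=\lambda x$ with $x\neq0$. By \eqref{star}, $\alpha^n(x^*x)=(\lambda/\bar\lambda)^nx^*x$. If $\lambda$ is not real, then $\operatorname{Re}(\lambda/\bar\lambda)^n\leq0$ for some $n$. Lemma \ref{spec} would give $x^*x\leq0$, which is impossible.

So $A$ is the direct sum of generalized eigenspaces $A_\lambda$ with $\lambda$ real. They satisfy $A_\lambda A_{\lambda'}\subseteq A_{\lambda\lambda'}$ and $A_\lambda^*=A_{1/\lambda}$. Therefore the unipotent part $u$ of $\alpha$ is an automorphism satisfying \eqref{star}. For each $a$, the element $u^z(a)$ is a polynomial in $z$. The identities $u^z(ab)=u^z(a)u^z(b)$ and $u^z(a^*)=u^{-\bar z}(a)^*$ hold for integers $z$, hence for all $z\in\mathbb C$. So $u^{it}$ is a $^*$-automorphism for real $t$, and $\|u^{it}(a)\|_0=\|a\|_0$. A bounded polynomial is constant, so $u=\io$.
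\end{proof}

For $\alpha\in\{S^2,\rho\}$, write $a=\sum_\lambda a_\lambda$ for the decomposition into eigenvectors and put $E_\alpha(a)=a_1$. Then $E_\alpha(a^*a)=\sum_\lambda a_\lambda^*a_\lambda$.

\begin{lemma}\label{average}
If $\om\in P$, then $\om E_\alpha\in P$, and $n\,\om E_\alpha-\om\in P$ for some integer $n$.
\end{lemma}
\begin{proof}
The integral vanishes on all eigenspaces except one, say $A_{\lambda_0}$. So for $\om=\vfi(\cdot f)$ we have $\om E_\alpha=\vfi(\cdot f_{\lambda_0})\in\ah$, and this functional is positive. Also, $\om$ vanishes on $A_\lambda$ for $\lambda$ outside a finite set $F=F^{-1}$. By the Schwarz inequality,
\[
\om(a^*a)=\sum_{\lambda'/\lambda\in F}\om(a_\lambda^*a_{\lambda'})\leq|F|\sum_\lambda\om(a_\lambda^*a_\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{Spos}
If $\theta\in P$ and $\theta S^2=\theta$, then $\theta S\in P$.
\end{lemma}
\begin{proof}
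Put $y=E_{S^2}(a^*a)\in B^+$. Then $\theta(S(a^*a))=\theta(S(y))$ and $S(y)^*=S^{-1}(y)=S(y)$. Lemma \ref{spec}, with $\gamma=S$ and $\zeta=-1$, gives $S(y)\geq0$.
\end{proof}

\section{The positivity of the integral.}

Let $C$ be the fixed point algebra of $\rho$. It is a $^*$-algebra on which $\vfi$ is a self-adjoint trace. Write $\om_f=\vfi(\cdot f)$ and consider the convex cone
\[
\cf=\{f\in C\mid\om_f\in P\}.
\]
We will show that all its elements have the same sign in $B$. For self-adjoint $y\in B$, the positive and negative parts are denoted by $y_+$ and $y_-$.

\begin{lemma}\label{cone}
The cone $\cf$ consists of self-adjoint elements and spans $C$. If $f\in\cf$, then $cfc^*\in\cf$ for all $c\in C$, and $f\tl\theta\in\cf$ for all $\theta\in P$ with $\theta S^2=\theta$.
\end{lemma}
\begin{proof}
For $f\in\cf$ we have $\vfi(xf)=\overline{\vfi(x^*f)}=\vfi(f^*x)=\vfi(xf^*)$, so $f=f^*$. Since $\om_gE_\rho=\om_{E_\rho(g)}$ for all $g\in A$, property (P) and lemma \ref{average} show that $\cf$ spans $C$. Next, $\om_{cfc^*}=\om_f(c^*\cdot c)$. Finally, $f\tl\theta\in C$ by \eqref{mod}, and $\om_{f\tl\theta}=(\theta S)*\om_f$ by \eqref{conv}. This functional is positive by lemma \ref{Spos}.
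\end{proof}

\begin{lemma}\label{orth}
If $f$ and $g$ lie in the closure $\overline\cf$ of $\cf$ in $B$, then $f_+g_-=0$.
\end{lemma}
\begin{proof}
We may assume $f,g\in\cf$. For polynomials $h$ and $k$, the trace property gives
\[
\om_f\bigl(h(f)\,g\,k(g)^2\,h(f)\bigr)=\om_g\bigl(k(g)\,f\,h(f)^2\,k(g)\bigr).
\]
Since $\om_f$ and $\om_g$ are bounded, this extends to continuous $h$ and $k$. In particular, $-\om_f(f_+g_-^3f_+)=\om_g(g_-f_+^3g_-)$, so both sides vanish. Put $z=f_+^{3/2}g_-$. By the Schwarz inequality, $\om_g(bz)=0$ for all $b\in A$. For $\beta=\vfi(b\,\cdot)$, the identity $\om_g(bx)=\beta(xg)$ extends from $x\in A$ to $x\in B$. So $\beta(zg)=0$ for all $\beta\in\ah$. Hence $f_+^{3/2}g_-^2=0$, and so $f_+g_-=0$.
\end{proof}

\begin{lemma}\label{sign}
We have $\cf\subseteq B^+$ or $\cf\subseteq-B^+$.
\end{lemma}
\begin{proof}
Let $f,g\in\cf$ and put $y=f_+^3$. This is a limit of elements $h(f)fh(f)$, with $h$ a real polynomial vanishing at $0$, so $y\in\overline\cf$. If $\theta\in P$ and $\theta S^2=\theta$, then $y\tl\theta$ is a positive element of $\overline\cf$. So $(y\tl\theta)g_-=0$ by lemma \ref{orth}. By lemma \ref{average}, every $\om\in P$ is dominated by such a $\theta$, and then $0\leq y\tl\om\leq y\tl\theta$. Hence $(y\tl\om)g_-=0$ for all $\om\in\ah$.

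Take $b,b'\in A$, put $\beta=\psi(b\,\cdot)$ and write $(1\ot b')\de(b)=\sum_ip_i\ot q_i$. Right invariance gives
\[
\beta(x)\,b'=\sum_iq_i\,\bigl(x\tl\psi(p_i\,\cdot)\bigr)
\]
for $x\in A$, and by continuity for $x\in B$. Thus $\beta(y)\,b'g_-=0$ for all $\beta\in\ah$ and $b'\in A$. So $f_+=0$ or $g_-=0$, for every pair $f,g\in\cf$.
\end{proof}

\begin{theorem}\label{positive}
A multiplier Hopf $^*$-algebra with property (P) is an algebraic quantum group.
\end{theorem}
\begin{proof}
Replacing $\vfi$ by $-\vfi$ if necessary, we have $\cf\subseteq B^+$. Let $a\in A$ and $w=E_\rho(a^*a)\in C\cap B^+$, so that $\vfi(a^*a)=\vfi(w)$. By lemma \ref{cone}, $w$ is a difference of two elements of $\cf$. So $0\leq w\leq f$ for some $f\in\cf$. Let $e$ be a local unit for $w$ and put $\beta=\vfi(e\,\cdot)$. The trace property gives
\[
\beta\bigl(w\,h(f)^2f\bigr)=\om_f\bigl(h(f)\,w\,h(f)\bigr)
\]
for polynomials $h$, hence for continuous $h$. Taking $h(t)=(t+\frac1n)^{-1/2}$ shows that $\beta(wf(f+\frac1n)^{-1})\geq0$. Since $0\leq w\leq f$, the argument of $\beta$ tends to $w$ in norm. So $\vfi(w)=\beta(w)\geq0$.
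\end{proof}

Together with proposition \ref{twoP}, this proves (2)$\Rightarrow$(1) in Theorem A. The converse is clear.

\section{Positive definite elements.}

We no longer assume (P). In this section we prove the equivalence of (1) and (3) by applying theorem \ref{positive} to the dual. For positive definite elements in the unital case, see \cite{Ko}.

Let $a\in A$ be positive definite. The null space of the form $(\eta^**\theta)(a)=\eta^*(\theta\tr a)$ on $D$ is $\{\theta\mid\theta\tr a=0\}$. So
\[
\langle\theta\tr a,\eta\tr a\rangle=(\eta^**\theta)(a)
\]
is an inner product on $V_a=D\tr a$, for which $\tr$ is a $^*$-representation of $D$. For $x=\theta\tr a$ and $y=\eta\tr a$, put $u(x,y)=\theta\tr a\tl\eta^*\in A$. This element is characterized by $\vartheta(u(x,y))=\langle\vartheta\tr x,y\rangle$ for all $\vartheta\in D$. Consequently,
\begin{equation}\label{coef}
u(a,a)=a,\qquad u(x,y)=S(u(y,x))^*,\qquad u(x,y)\tl\vartheta=u(x,\vartheta^*\tr y).
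\end{equation}

\begin{lemma}\label{pd}
The elements of $D_0$ act on $V_a$ by bounded operators. The product of two positive definite elements is positive definite.
\end{lemma}
\begin{proof}
The map $U(x\ot c)=\de(x)(1\ot c)$ is a bijection of $V_a\od A$, with inverse $x\ot c\mapsto x_{(1)}\ot S(x_{(2)})c$. Put $\langle x\ot c,y\ot d\rangle_A=\langle x,y\rangle\,d^*c$. By \eqref{coef},
\[
\langle U(x\ot c),y\ot d\rangle_A=d^*u(x,y)c=\langle x\ot c,U^{-1}(y\ot d)\rangle_A ,
\]
so $U$ preserves this form. For $\theta=\theta(e\cdot e)\in D^+$ with $e=e^*$, the Schwarz inequality gives
\[
|\langle\theta\tr x,y\rangle|=|\theta(\langle U(x\ot e),y\ot e\rangle_A)|\leq\theta(1)\,\|x\|\,\|y\| .
\]

If $b$ is also positive definite, let $\theta\in D$ act on $V_a\od V_b$ by $x\ot x'\mapsto x_{(1)}\ot x'_{(1)}\,\theta(x_{(2)}x'_{(2)})$. This is a representation of $D$ with coefficients $u(x,y)u(x',y')$. Since $z\mapsto S(z)^*$ is multiplicative, \eqref{coef} shows that it is a $^*$-representation. Its diagonal coefficient at $a\ot b$ is $ab$.
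\end{proof}

\begin{lemma}\label{support}
If $A$ has enough positive functionals and is spanned by positive definite elements, then there is a non-zero functional of finite type.
\end{lemma}
\begin{proof}
Let $V$ be the algebraic direct sum of all the $V_a$. Extend $u$ to $V\times V$, taking it to be zero on pairs from different summands. Let $\mathcal M$ be the von Neumann algebra generated by $D_0$ on the completion of $V$.

Suppose that $\sum_{j=1}^nu(x_j,y_j)=0$. Then $(y_j)_j\in V^n$ is orthogonal to the $D$-submodule generated by $(x_j)_j$. The closure of this submodule is invariant under $D_0$ and its adjoints, hence under $\mathcal M$. So every $m\in\mathcal M$ defines a functional $\om$ on $A$ by
\[
\om(u(x,y))=\langle mx,y\rangle .
\]
Fix a positive definite $a\neq0$, regarded as a vector in $V_a$, and let $m\in\mathcal M$ be the projection onto $\overline{\mathcal M'a}$. Then $\om(a)=\langle a,a\rangle\neq0$. If $\theta\in D_0$ and $\theta\tr a=0$, the operator $\theta$ vanishes on the range of $m$. By \eqref{coef}, this gives $\theta*\om=0$.

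Let $b\in A$ and let $L$ be the right leg of $\de(a)(1\ot b)$. If $\theta_0\in D_0$ vanishes on $L$, the above applies to $\theta=\theta_0(\cdot\,b)$. So $\theta_0$ vanishes on the range of $T(\om,b)$. Since $D_0$ separates points, this range is contained in $L$.
\end{proof}

\begin{theorem}
Conditions (1) and (3) of Theorem A are equivalent.
\end{theorem}
\begin{proof}
Assume (3). By lemma \ref{pd}, the positive definite elements span $A$. By lemma \ref{support} and proposition \ref{exist}, $A$ has an integral. The dual of $\ah$ is $A$, and positive definite elements are positive functionals on $\ah$. So $\ah$ has property (P). By theorem \ref{positive} it is an algebraic quantum group, and so is its dual $A$.

Conversely, let $\psi$ be a positive right integral. By strong right invariance, $\tr$ is a $^*$-representation of $D$ for the inner product $\psi(y^*x)$. So the elements $(\psi\od\io)((x^*\ot1)\de(x))$ are positive definite. They span $A$ by polarization.
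\end{proof}

Surjective morphisms preserve positive definiteness. This gives Haar functionals on closed quantum subgroups.

\begin{corollary}
Let $A_1$ be an algebraic quantum group and $A_1\to A$ a surjective morphism of multiplier Hopf $^*$-algebras. If $A$ has enough positive functionals, it is an algebraic quantum group.
\end{corollary}

\section{Group-like projections.}

A group-like projection provides a functional of finite type. The following lemma is Van Daele's argument for compact quantum groups \cite{VD2}, applied to the states supported on the projection.

\begin{lemma}\label{haar}
Let $B$ be a C$^*$-algebra and $\de:B\to M(B\ot B)$ a coassociative $^*$-homomorphism such that $\de(B)(B\ot1)$ and $\de(B)(1\ot B)$ span dense subspaces of $B\ot B$. Let $p\in B$ be a group-like projection. Then there is a state $h$ with $h(p)=1$ and $(h\tr x)p=h(x)p$ for all $x\in B$.
\end{lemma}
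\begin{proof}
The states $\theta$ with $\theta(p)=1$ form a weak$^*$ compact convex set $K$. It is closed under convolution, and convolution is separately continuous. For $h\in K$ and $x\in B$, put $z(h,x)=(h\tr x)p-h(x)p$. For $\theta\in K$, consider the closed set
\[
K_\theta=\{h\in K\mid\theta(d\,z(h,x))=0\text{ for all }d,x\in B\}.
\]

Let $h$ be a limit point of the Ces\`aro means of the convolution powers of $\theta$. Then $\theta*h=h*\theta=h$. For $y=h\tr x$ we have $\theta\tr y=y$, and expanding gives $(h\ot\theta)(|\de(y)-y\ot1|^2)=0$. Hence $(h\ot\theta)((c\ot d)\de(y))=h(cy)\,\theta(d)$. This says that $h\ot(\theta(d\,\cdot)*h)$ and $\theta(d)\,h\ot h$ agree on all elements $(c\ot1)\de(x)$. By density, $\theta(d\,\cdot)*h=\theta(d)h$. So $h\in K_\theta$.

By the Schwarz inequality, $h\in K_\theta$ if and only if $\theta(|z(h,x)|^2)=0$ for all $x$. So $K_{(\theta+\eta)/2}\subseteq K_\theta\cap K_\eta$, and by compactness some $h$ lies in every $K_\theta$. Since $|z(h,x)|^2\in pBp$, we get $z(h,x)=0$.
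\end{proof}

\begin{theorem}
If $A$ contains a group-like projection, then conditions (1) and (4) of Theorem A are equivalent.
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(4) is in \cite[Section 2]{KVD}. Under (4), lemma \ref{haar} gives a state $h$ for which $T(h,p)$ has rank one. So (2) holds, and hence (1).
\end{proof}

This completes the proof of Theorem A. Two examples show the role of the hypotheses.
\begin{itemize}
\item The functions on $\mathbb Z/3\mathbb Z$, with $f^*(g)=\overline{f(-g)}$, satisfy (2) with $\om=\vep$. But no integral is positive. So we cannot omit the existence of enough positive functionals.
\item The algebra $\mathbb C[t]$, with $t$ self-adjoint and primitive, has a C$^*$-norm, and its unit is a positive definite group-like projection. But it has no integral. So one positive definite element does not suffice in (3), and $\de$ has to be bounded in (4).
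\end{itemize}

\section{The range of the construction.}

In this section, $(M,\de)$ is a locally compact quantum group, with reduced C$^*$-algebra $B$ and left Haar weight $\vfi$. We write $(H,\la)$ for the GNS-construction of $\vfi$, and $\sigma$ and $J$ for its modular group and conjugation. The antipode is $S=R\tau_{-i/2}$. Dual objects carry a hat, and $\Sigma$ is the flip. We use the following formulas from \cite{KV1,KV2}:
\begin{gather*}
W^*(\la(a)\ot\la(b))=(\la\ot\la)(\de(b)(a\ot1)),\qquad\hat W=\Sigma W^*\Sigma,\\
\hat\de(y)=\Sigma W(y\ot1)W^*\Sigma,\qquad(\io\ot\hat\de)(W)=W_{13}W_{12},\qquad\hat R(y)=Jy^*J,\\
(R\ot\hat R)(W)=W=(\tau_t\ot\hat\tau_t)(W),\qquad\de\sigma_t=(\tau_t\ot\sigma_t)\de,\\
S((\io\ot\om)(W))=(\io\ot\om)(W^*).
\end{gather*}
By definition, $\hat\la((\om\ot\io)(W))=\xi$ if $\om\in M_*$ satisfies $\om(x^*)=\langle\xi,\la(x)\rangle$ for all $x\in\mathcal N_\vfi$. Dually, there is a dense space of $\om\in\hat M_*$ with associated vectors $\xi_\om$, which are dense in $H$, such that
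\begin{equation}\label{gns}
\la\bigl((\io\ot\om)(W^*(1\ot y))\bigr)=y\,\xi_\om\qquad(y\in\hat M).
\end{equation}

The quantum group is \emph{regular} if $xy$ is compact for all $x\in B$ and $y\in\hat B$ (see \cite{BS,BSV}). This holds if it arises from an algebraic quantum group. Indeed, $\ah$ then acts by the maps $x\mapsto x\tl\om$ with $\om\in\ah$, and $x\mapsto b(x\tl\om)$ has finite rank for $b\in A$ by right invariance.

From now on, we assume regularity and fix a group-like projection $p\in B$. Let $h$ be the state of lemma \ref{haar}. Then $h*h=h$, and $h=\nu*h$ for every normal state $\nu$ with $\nu(p)=1$. Since $M_*$ is an ideal in $B^*$, the state $h$ is normal. We need the following results on normal idempotent states, from \cite{SS} and \cite[Sections 2 and 4]{KS}. We have used $R$ to state them for the left Haar weight.
\begin{itemize}
\item We have $hR=h=h\tau_t$. The maps $x\mapsto x\tl h$ and $x\mapsto h\tr x$ are normal conditional expectations onto von Neumann subalgebras $N_1$ and $N_2=R(N_1)$.
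\item The weight $\vfi$ is semifinite on $N_1$, and $\hat q=(h\ot\io)(W)\in\hat B$ is the projection onto the closure of $\la(N_1\cap\mathcal N_\vfi)$.
\item The support $q$ of $h$ is a group-like projection in $B$ and a central projection of $N_1$. We have $\vfi(q)<\infty$, $h=\vfi(q\cdot q)/\vfi(q)$, and $\de(y)(q\ot1)=q\ot y$ for all $y\in N_1$.
\end{itemize}
Normalize $\vfi$ so that $\vfi(q)=1$, and put $Z=N_1\cap N_2$. Let $\cz$ be the set of central projections of $Z\cap B$, and $\cz_i$ the set of central projections of $N_i\cap B$. For a group, these are the finite unions of double cosets and of cosets.

\begin{lemma}\label{units}
The algebras $N_i\cap B$ and $Z\cap B$ are $c_0$-sums of matrix algebras. The sets $\cz$, $\cz_1$, $\cz_2$ increase to $1$, and each element of one is dominated by an element of each other. For $d\in\cz$ there is $d'\in\cz$ with $d\ot d\leq\de(d')$.
\end{lemma}
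\begin{proof}
The two expectations commute and preserve $B$. So $N_i\cap B$ and $Z\cap B$ are weakly dense in $N_i$ and $Z$. By regularity, $N_1\cap B$ acts by compact operators on $\hat qH$, which is the standard representation of $N_1$. So it is a $c_0$-sum of algebras $B_0(H_j)$. The $j$-th summand has multiplicity $\dim H_j$, which must therefore be finite. The claim follows for $N_2\cap B$ by applying $R$, and for $Z\cap B$ because it is a C$^*$-subalgebra.

Every projection of $N_i\cap B$ lies under an element of $\cz_i$. Conversely, for $z\in\cz_i$ the projections $dz$, $d\in\cz$, increase to $z$ in the finite dimensional algebra $N_iz$. So $z\leq d$ for some $d$. Finally, $\de(Z)\subseteq N_1\ot N_2$. For $z_i\in\cz_i$, the same argument in $N_1z_1\ot N_2z_2$ gives $d'$ with $z_1\ot z_2\leq\de(d')$.
\end{proof}

We have $R(\cz)=\cz$, $\tau_t(Z)=Z$ and $\sigma_t(N_1)=N_1$. Since the centres are atomic, $\tau$ fixes the elements of $\cz$ and $\sigma$ fixes those of $\cz_1$. So $JzJ\la(a)=\la(az)$ for $z\in\cz_1$. Put $M_c=\bigcup_{d\in\cz}dMd$.

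Next we pass to the dual, as in \cite{BBS,KS}. The unit vector $\Omega=\la(q)$ satisfies $W(\Omega\ot\Omega)=\Omega\ot\Omega$. So it defines a normal idempotent state $\hat h$ on $\hat M$. Since $h(x^*)=\langle\Omega,\la(x)\rangle$, we have $\Omega=\hat\la(\hat q)$. Hence $\hat q$ is the support of $\hat h$, and the situation is symmetric in $M$ and $\hat M$. We obtain $\hat\cz$ and $\hat M_c$ in the same way, and $\hat q\in\hat M_c$.

\begin{lemma}\label{finrank}
For $z\in\cz_1$ and $\hat d\in\hat\cz$, the operators $z\hat d$ and $JzJ\hat d$ are projections of finite rank.
\end{lemma}
\begin{proof}
Put $V\xi=W^*(\Omega\ot\xi)$. The relation $\de(z)(q\ot1)=q\ot z$ gives $VJzJ=(1\ot JzJ)V$. So $\hat d=\hat h\tr\hat d=V^*(\hat d\ot1)V$ commutes with $JzJ$. Since $J\hat\cz J=\hat\cz$, it also commutes with $z$. The projection $z\hat d$ is compact by regularity, so it has finite rank. Conjugating with $J$ gives the other statement.
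\end{proof}

Let $X(\hat d)$ be the $\sigma$-weak closure of the space of slices $(\io\ot\om)(W^*(1\ot\hat d))$, $\om\in\hat M_*$. Put $X=\bigcup_{\hat d\in\hat\cz}X(\hat d)$.

\begin{lemma}\label{smooth}
The space $X$ is an algebra, and $N_1\subseteq X(\hat d)$ if $\hat q\leq\hat d$. For $z\in\cz_1$, the spaces $zX(\hat d)$ and $X(\hat d)z$ are finite dimensional subspaces of $M_c$, and $\la(zX(\hat d))=z\hat dH$.
\end{lemma}
\begin{proof}
Choose $\hat d'$ with $\hat d\ot\hat d\leq\hat\de(\hat d')$. Since $W_{12}^*W_{13}^*=(\io\ot\hat\de)(W^*)$, we get $X(\hat d)X(\hat d)\subseteq X(\hat d')$.

Suppose that $\hat q\leq\hat d$. For $a\in N_1\cap\mathcal N_\vfi$ and $b\in\mathcal N_\vfi$, the space $X(\hat d)$ contains
\[
(\io\ot\om_{\la(a),\la(b)})(W^*)=(\io\ot\vfi)((1\ot b^*)\de(a)).
\]
Those functionals $\vfi(b^*\cdot)$ that are normal are dense in $M_*$. So $X(\hat d)$ contains $\om\tr a$ for all $\om\in M_*$. These elements span a weakly dense subspace of $N_1$, because $\om\tr(x\tl h)=(\om\tr x)\tl h$.

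By \eqref{gns}, $\la$ maps a dense subspace of $zX(\hat d)$ onto a dense subspace of $z\hat dH$, and a dense subspace of $X(\hat d)z$ into $JzJ\hat dH$. Lemma \ref{finrank} now gives finite dimensionality and the last formula.

Finally, let $x\in X(\hat d)z$. By what we have proved, $N_1x$ is finite dimensional. So $z_jx\neq0$ for only finitely many minimal central projections $z_j$ of $N_1$, and $x\in M_c$. For $x\in zX(\hat d)$, use $xN_1$ instead.
\end{proof}

Define the algebra
\[
A=X\cap M_c=\bigcup_{z\in\cz_1}zX=\bigcup_{z\in\cz_1}Xz .
\]
By lemmas \ref{finrank} and \ref{smooth}, $\la(A)$ is the space $\cv$ of vectors fixed by some $d\in\cz$ and some $\hat d\in\hat\cz$, and $\cv$ is dense in $H$. Let $\tilde A\subseteq\hat M$ be the corresponding algebra for the dual. By symmetry, $\hat\la(\tilde A)=\cv$. So both $A$ and $\tilde A$ preserve $\cv$.

\begin{lemma}\label{mult}
We have $A^*=A=R(A)$. For $d\in\cz$ and $\hat d\in\hat\cz$, both $W(d\ot\hat d)$ and $W^*(d\ot\hat d)$ belong to $A\od\tilde A$.
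\end{lemma}
\begin{proof}
Lemma \ref{smooth} gives $W^*(d\ot\hat d)\in M_c\od\hat M$, and its dual gives $W(d\ot\hat d)\in M\od\hat M_c$. The antilinear automorphism $t\mapsto(R\ot\hat R)(t^*)$ exchanges $W$ and $W^*$. So both $W(d\ot\hat d)$ and $W^*(d\ot\hat d)$ lie in $M_c\od\hat M_c$.

It follows that $A$ is spanned by the left legs of the tensors $(d_1\ot\hat d)W^*(d_2\ot\hat d)$, with $d_1,d_2\in\cz$ and $\hat d\in\hat\cz$. These legs are finite dimensional and $\tau$-invariant, and $R$ permutes them. So $R(A)=A=S(A)$. The space $A^*$ is spanned by the same legs with $W$ in place of $W^*$, so $S(A^*)=A$. Since $S$ is injective, $A^*=A$. Hence the left legs of $W(d\ot\hat d)$ and $W^*(d\ot\hat d)$ lie in $A$. By symmetry, their right legs lie in $\tilde A$.
\end{proof}

\begin{theorem}
The pair $(A,\de)$ is an algebraic quantum group containing $p$, and the construction of \cite{KVD} applied to it gives $(B,\de)$.
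\end{theorem}
\begin{proof}
By lemma \ref{mult}, $W$ and $W^*$ preserve $\cv\od\cv$. This says that $a\ot b\mapsto\de(b)(a\ot1)$ is a bijection of $A\od A$. Applying $R$ and the involution shows the same for $a\ot b\mapsto\de(a)(1\ot b)$. So $(A,\de)$ is a multiplier Hopf $^*$-algebra, with local units $\cz$.

Since $A\subseteq\mathcal N_\vfi$ and $A=A^*A$, the weight $\vfi$ restricts to a non-zero positive left invariant functional on $A$. Its GNS-space is $H$ and its multiplicative unitary is $W$. So the resulting C$^*$-algebraic quantum group is $(B,\de)$. Finally, $h\tr p=p$. So $R(p)$ is a projection in $N_1\cap B$, hence in $A$, and $p\in R(A)=A$.
\end{proof}

This proves Theorem B.

\end{document}
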